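\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Critical Depth for Mean-Field Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the critical cooling rate for simulated annealing of the mean-field Langevin dynamics with a convex energy on a compact manifold, and the energy at which faster cooling can stall. We also find the exact exponential order, at low temperature, of the logarithmic Sobolev constants of this dynamics and of its $N$-particle system, uniformly in large $N$.
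\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J60, 35Q84, 60K35, 90C26.}

{Keywords: Mean-Field Langevin Dynamics, Metastability, Simulated Annealing, Logarithmic Sobolev Inequality.}

\section{Introduction}

Let $U$ be a smooth function on a compact connected Riemannian manifold $M$ without boundary, and consider the diffusion with the generator
\begin{equation}\label{lin}
\tau_t\Delta-\nabla U\cdot\nabla .
\end{equation}
The temperature $\tau_t>0$ is a non-increasing $C^1$ function of time. When it is small, the process is governed by the barriers of $U$. Let $h_U(x,y)$ be the infimum of $\max_\gamma U$ over the paths $\gamma$ from $x$ to $y$, and put
\[
d_U(x)=\inf_{y:\,U(y)<U(x)}h_U(x,y)-U(x),
\]
\[
m(U)=\max_{x,y}\big(h_U(x,y)-U(x)-U(y)\big)+\min U .
\]
The number $d_U(x)$ is the depth of $x$. It is infinite at the global minima and does not exceed $m(U)$ elsewhere.

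At a constant temperature $\tau$, the relaxation time of (\ref{lin}) is logarithmically equivalent to $e^{m(U)/\tau}$ (Holley, Kusuoka and Stroock \cite{HKS}). If $\tau_t\downarrow0$, the relevant feature of the schedule is its index
\[
\alpha=\sup\Big\{\lambda\geq0:\int_0^\infty e^{-\lambda/\tau_t}dt=\infty\Big\}.
\]
For instance, $\tau_t=\alpha/\ln(t+2)$ has index $\alpha$. For finite Markov chains, Hajek \cite{Ha} showed that the largest finite depth separates the indices for which the process finds the global minimum from those for which it does not. For diffusions see \cite{HKS}, \cite{Mi}.

In this paper $U$ is replaced by a convex function $G$ of a probability measure on $M$. If $V_\mu$ is the first variation of $G$ at $\mu$, the analogue of (\ref{lin}) is the mean-field Langevin dynamics
\begin{equation}\label{mfl}
\partial_t\mu_t=\tau_t\Delta\mu_t+\mathrm{div}(\mu_t\nabla V_{\mu_t}).
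\end{equation}
It is the large $N$ limit of the diffusion (\ref{lin}) on $M^N$ with the potential
\begin{equation}\label{UN}
U_N(x)=NG(\mu_x),\qquad \mu_x=\frac1N\sum_{i=1}^N\delta_{x_i},
\end{equation}
and describes, for example, the noisy training of a wide two-layer neural network \cite{MMN}.

The quantitative theory of (\ref{mfl}) is due to Chizat \cite{Ch} and to Nitanda, Wu and Suzuki \cite{NWS}. It assumes one logarithmic Sobolev inequality for all the measures $e^{-V_\mu/\tau}dx$. On $M$ this leads to the exponent
\[
\lambda_u=\sup_\mu m(V_\mu),
\]
and Chizat's annealing theorem (stated in $\mathbb{R}^d$) requires $\alpha>\lambda_u$. Near equilibrium, only the landscape of the minimizer matters \cite{WC}. For the particle system, logarithmic Sobolev inequalities that are uniform in $N$ were obtained by Wang \cite{Wa}, following \cite{CRW}, and by Chewi, Nitanda and Zhang \cite{CNZ}. Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS} conjectured that the optimal constant for the particles converges to the mean-field one. As far as we know, neither the critical index nor the true exponential order of these constants has been determined for a general convex $G$.

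The difficulty is that the wells move, appear and disappear as $\mu_t$ changes. We approach it with the idea that Freidlin and Koralov \cite{FK} introduced for quasi-linear parabolic equations with a small diffusion. As long as the unknown coefficient stays close to a frozen one, the linear estimates hold with a small loss in the exponent. A first-crossing argument then shows that, on the time scale with exponent $\lambda$, the solution cannot pass a value at which the barrier, computed with that same value, exceeds $\lambda$. In \cite{FK} the frozen quantity is one number for each basin. Here it is a whole potential, and it is the convexity of $G$ that keeps it close to its frozen value.

Accordingly, we call a measure $\lambda$-stable if every point of its support has depth at least $\lambda$ in the landscape that the measure itself creates:
\[
\cS_\lambda=\{\mu: d_{V_\mu}(x)\geq\lambda~{\rm for~all}~x\in\supp\mu\}.
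\]
Put
\[
\Gamma(\lambda)=\max_{\mu\in\cS_\lambda}G(\mu),\qquad
\lambda_c=\sup\{\lambda>0:\Gamma(\lambda)>\min G\},
\]
with $\sup\emptyset=0$. For a linear $G$, the number $\lambda_c$ is Hajek's constant. We will show that $\lambda_c$ is the critical index for (\ref{mfl}). Moreover, the worst limiting energy under a schedule of index $\alpha$ equals $\Gamma(\alpha)$ whenever $\Gamma$ is continuous at $\alpha$.

All the minimizers of $G$ have the same first variation $V_*$. Let
\[
m_*=m(V_*),\qquad \Lambda=\max(\lambda_c,m_*)\leq\lambda_u .
\]
We will show that the logarithmic Sobolev constant of (\ref{mfl}) is $e^{(\Lambda+o(1))/\tau}$. The same holds for the particle system as $(N,\tau)\to(\infty,0)$, with no relation between $N$ and $\tau$. Thus the two constants in the conjecture of \cite{DGPS} agree on the exponential scale. We do not prove that conjecture at a fixed temperature. We also leave aside non-compact spaces and the borderline schedules whose index is a jump of $\Gamma$.

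Section~\ref{defs} contains the assumptions and the estimates in a nearly frozen potential. Sections~\ref{anneal} and \ref{const} deal with equation (\ref{mfl}) at decreasing and at constant temperature. Section~\ref{part} treats the particle system. In Section~\ref{examples} we compute the exponents in three examples, which show that neither $\lambda_u$ nor $m_*$ gives the right answer.

\section{Notations. Estimates in a Nearly Frozen Potential}\label{defs}

We write $dx$ for the normalized volume and identify measures with their densities. The space of probability measures carries the weak topology. The letters $C,c$ denote positive constants that do not depend on $\tau$, $N$ or the test function $f$.
\\

\noindent{\bf Assumption A.} $G(\mu)=R(\mu\varphi)$, where $\mu\varphi=\int\varphi\,d\mu$, $\varphi$ is a $C^\infty$ map from $M$ to a separable Hilbert space $\cH$, and $R:\cH\to\mathbb{R}$ is a convex $C^3$ function with bounded second and third derivatives.
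\\

This covers linear energies, interaction energies with smooth positive definite kernels, and empirical risks of two-layer networks with smooth features and the square or logistic loss. We have $V_\mu=\langle\nabla R(\mu\varphi),\varphi\rangle$. Let $L$ be a Lipschitz constant of $\nabla R$, and let
\[
\Psi(\mu,\nu)=G(\mu)-G(\nu)-\int V_\nu\,d(\mu-\nu).
\]
The standard inequality for convex functions with a Lipschitz gradient reads $|\nabla R(\mu\varphi)-\nabla R(\nu\varphi)|^2\leq2L\Psi(\mu,\nu)$. Hence
\begin{equation}\label{breg}
\|V_\mu-V_\nu\|_{C^1}^2\leq C\Psi(\mu,\nu).
\end{equation}
A measure $\nu$ minimizes $G$ if and only if it is concentrated on the global minima of $V_\nu$. In that case $\Psi(\mu,\nu)\leq G(\mu)-\min G$. Therefore $V_*$ is well defined, and
\begin{equation}\label{near}
\|V_\mu-V_*\|^2_{C^1}\leq C(G(\mu)-\min G).
\end{equation}

The condition $d_U(x)<\lambda$ is open in $(U,x)\in C(M)\times M$. So the sets $\cS_\lambda$ are compact, and they contain the minimizers of $G$. Since $\cS_\lambda=\bigcap_{\lambda'<\lambda}\cS_{\lambda'}$, the non-increasing function $\Gamma$ is left-continuous. We put $\Gamma(\infty)=\Gamma(\infty+)=\min G$.

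Let $\bar\mu\in\cS_\lambda$, $\bar V=V_{\bar\mu}$ and $0<h<\lambda$. For $x\in\supp\bar\mu$, take the component of $\{\bar V<\bar V(x)+h\}$ that contains $x$. The minimum of $\bar V$ on it equals $\bar V(x)$. If two such sets meet, then one contains the other, so their minima are equal and the sets coincide. Each of them contains a ball of a fixed radius. We thus get finitely many disjoint sets $D_j$, the \emph{wells of height $h$}, which cover $\supp\bar\mu$. The function $\bar V$ equals $v_j=\min_{D_j}\bar V$ on $D_j\cap\supp\bar\mu$.

Put
\[
H(\mu)=\int\mu\ln\mu\,dx\geq0,\qquad F_\tau=G+\tau H,\qquad
I_\tau(\mu)=\int|\nabla V_\mu+\tau\nabla\ln\mu|^2d\mu .
\]
Equation (\ref{mfl}) has a unique solution for every initial measure. The solution has a smooth positive density at later times, and
\begin{equation}\label{diss}
\frac{d}{dt}F_{\tau_t}(\mu_t)=-I_{\tau_t}(\mu_t)+\dot\tau_tH(\mu_t)\leq-I_{\tau_t}(\mu_t).
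\end{equation}
Let $\nu_V$ be the probability measure proportional to $e^{-V/\tau}dx$. If $\mu=f^2\nu_{V_\mu}$, then $I_\tau(\mu)=4\tau^2\int|\nabla f|^2d\nu_{V_\mu}$. We write $H(\cdot|\cdot)$ for the relative entropy and $\Ent_\nu g=\int g\ln g\,d\nu-(\int g\,d\nu)\ln\int g\,d\nu$.

The following known facts will be used.

(a) For a smooth $U$, the best constant $P_\tau(U)$ in the inequality $\Var_{\nu_U}f\leq P\int|\nabla f|^2d\nu_U$ satisfies $\tau\ln P_\tau(U)\to m(U)$ as $\tau\downarrow0$ \cite{HKS}. A perturbation of $U$ of supremum norm $\kappa$ changes $P_\tau$ by a factor of at most $e^{2\kappa/\tau}$.

(b) $\Ent_\nu f^2\leq\Ent_\nu(f-\int fd\nu)^2+2\Var_\nu f$ (Rothaus' lemma, \cite{BGL}, Ch.~5).

(c) $F_\tau$ has a unique minimizer $\rho=\rho_\tau$. It satisfies $\rho=\nu_{V_\rho}$ and
\[
\tau H(\mu|\rho)\leq F_\tau(\mu)-F_\tau(\rho)\leq\tau H(\mu|\nu_{V_\mu})
\]
(\cite{Ch}, Lemma 3.4, and \cite{NWS}; the proof uses only the convexity of $G$). Clearly $\min F_\tau\to\min G$ as $\tau\downarrow0$, so $V_\rho\to V_*$ by (\ref{near}).

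Let $D\subseteq M$ be a connected open set with smooth boundary, and let $B,B'\subseteq\overline D$ have positive volume. The Poincar\'e inequality on $D$ gives $\int_Bf^2dx\leq C\int_D|\nabla f|^2dx+C\int_{B'}f^2dx$. Inserting the weights, we get
\begin{equation}\label{tube}
\int_Bf^2d\nu_V\leq Ce^{(\sup_DV-\inf_BV)/\tau}\!\int|\nabla f|^2d\nu_V+Ce^{(\sup_{B'}V-\inf_BV)/\tau}\!\int f^2d\nu_V,
\end{equation}
where $C$ does not depend on $V$. This inequality allows us to freeze the potential.

\begin{lemma}\label{freeze}
Let $\lambda,\varepsilon>0$. There are $\kappa,c,C>0$ and finitely many balls $B_j$ with the following property. If $G(\mu)\geq\Gamma(\lambda)+\varepsilon$, then for some $j$ we have $\mu(B_j)\geq c$ and
\begin{equation}\label{star}
\int_{B_j}f^2d\nu_V\leq Ce^{(\lambda-\kappa)/\tau}\int|\nabla f|^2d\nu_V+Ce^{-\kappa/\tau}\int f^2d\nu_V
\end{equation}
for all $\tau>0$, all smooth $f$, and all $V$ with $\|V-V_\mu\|_\infty\leq\kappa$.
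\end{lemma}
\proof Let $G(\nu)\geq\Gamma(\lambda)+\varepsilon$ and $U=V_\nu$. Since $\nu\notin\cS_\lambda$, some $x\in\supp\nu$ is joined to a lower point by a path on which $U<U(x)+\lambda$. Take a thin neighborhood $D$ of this path and small open balls $B\ni x$ and $B'$ at its ends. For some $\eta>0$,
\[
\sup_DU\leq\inf_BU+\lambda-5\eta,\qquad\sup_{B'}U\leq\inf_BU-5\eta .
\]
By (\ref{tube}), inequality (\ref{star}) holds for $B$, with $\kappa=\eta$, whenever $\|V-U\|_\infty\leq2\eta$. The conditions $\mu(B)>\nu(B)/2$ and $\|V_\mu-U\|_\infty<\eta$ define a neighborhood of $\nu$. Finitely many such neighborhoods cover the compact set $\{G\geq\Gamma(\lambda)+\varepsilon\}$, and we take for $\kappa$ the least of the corresponding $\eta$. \qed
\\

The next lemma is a self-consistent form of the low temperature lower bounds for the Fisher information, which were studied for a fixed potential in \cite{DM}.

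\begin{lemma}\label{slope}
We have $F_\tau\leq C(1+I_\tau)$ for $\tau\leq1$. If $\lambda,\varepsilon>0$ and $\tau$ is small enough, then $F_\tau(\mu)\geq\Gamma(\lambda)+\varepsilon$ implies that $I_\tau(\mu)\geq e^{-\lambda/\tau}$.
\end{lemma}
\proof The function $J=\int|\nabla\ln\mu|^2d\mu$ satisfies $\tau^2J\leq2I_\tau(\mu)+C$. For $p>1$ close to one, the Jensen and Sobolev inequalities give
\[
H(\mu)\leq\frac1{p-1}\ln\int\mu^pdx\leq C\ln(2+J).
\]
This proves the first claim. It also shows that $\tau H(\mu)\leq\varepsilon/2$ if $I_\tau(\mu)\leq1$ and $\tau$ is small. So a measure that violates the second claim has $G(\mu)\geq\Gamma(\lambda)+\varepsilon/2$. Applying (\ref{star}) to $\mu=f^2\nu_{V_\mu}$, we get $c\leq C\tau^{-2}e^{-\kappa/\tau}$, which is false for small $\tau$. \qed

\begin{lemma}\label{one}
If $\|\nabla V\|_\infty\leq K$ and $\tau\leq1$, then, with $C$ depending on $K$,
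\begin{equation}\label{onel}
\Ent_{\nu_V}f^2\leq C\int|\nabla f|^2d\nu_V+C\tau^{-2}\Var_{\nu_V}f .
\end{equation}
For each $\lambda>m_*$ there is $\varepsilon>0$ such that, for small $\tau$,
\begin{equation}\label{onep}
\Var_{\nu_V}f\leq e^{\lambda/\tau}\int|\nabla f|^2d\nu_V
\end{equation}
whenever $\|V-V_\mu\|_\infty\leq\varepsilon$ for some $\mu$ with $G(\mu)\leq\min G+\varepsilon$.
\end{lemma}
\proof Let $\mu=f^2\nu_V$ be a probability measure. By the logarithmic Sobolev inequality for $dx$,
\[
\Ent_{\nu_V}f^2\leq H(\mu)+C/\tau\leq C\int|\nabla\sqrt\mu|^2dx+C/\tau\leq C\int|\nabla f|^2d\nu_V+C\tau^{-2}.
\]
Homogeneity and (b) give (\ref{onel}). Inequality (\ref{onep}) follows from (a) and (\ref{near}). \qed

\section{The case of decreasing temperature}\label{anneal}

Fix a schedule $\tau_t\downarrow0$ of index $\alpha\in[0,\infty]$. Let $\overline G$ be the supremum of $\limsup_{t\to\infty}G(\mu_t)$ over all the solutions of (\ref{mfl}), started at any time from any probability measure.

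\begin{theorem}\label{t1}
Under Assumption A,
\[
\Gamma(\alpha+)\leq\overline G\leq\Gamma(\alpha).
\]
In particular, if $\alpha>\lambda_c$, then $G(\mu_t)\to\min G$ for every solution. If $\alpha<\lambda_c$, then there is a solution with $\liminf_{t\to\infty}G(\mu_t)>\min G$.
\end{theorem}

The lower bound rests on the following lemma, which also applies to a constant temperature.

\begin{lemma}\label{trap}
Let $\bar\mu\in\cS_\lambda$, $0<\lambda'<\lambda$ and $\varepsilon>0$. For every smooth positive density $\mu_0$ in a sufficiently small neighborhood of $\bar\mu$ there is $\tau_*>0$ such that the following holds. For any non-increasing schedule with $\tau_0\leq\tau_*$,
\[
|G(\mu_t)-G(\bar\mu)|\leq\varepsilon\qquad\text{as long as}\qquad\int_0^te^{-\lambda'/\tau_r}dr\leq1 .
\]
\end{lemma}
\proof The function $\bar V=V_{\bar\mu}$ takes finitely many values $v$ on $\supp\bar\mu$. Its critical values form a closed set, which has measure zero by Sard's theorem. We can therefore choose $h$ and $\eta\in(0,h)$ with $\lambda'<h<h+10\eta<\lambda$ so that none of the segments $[v+h,v+h+10\eta]$ contains a critical value. Let $D_j$ be the wells of height $h+10\eta$, and write $s=\bar V-v_j$ on $D_j$. Then $|\nabla\bar V|\geq c_0>0$ on the part of $D_j$ where $s\geq h$. The set $D_j'=D_j\cap\{s<h+\eta\}$ has smooth boundary. It is connected, as one sees by deforming $D_j$ along the gradient flow.

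We first estimate the loss of mass from a well at a time when
\begin{equation}\label{frozen}
\|V_{\mu_t}-\bar V\|_{C^1}\leq\min(\eta/2,c_0/4).
\end{equation}
Let $\zeta$ be a smooth non-decreasing function that equals $0$ for $s\leq h$ and $1$ for $s\geq h+\eta$. Let $\Theta$ be smooth, concave and non-decreasing, with $\Theta(0)=0$ and $\Theta=1$ on $[1,\infty)$. On $D_j$ define
\[
g=\zeta(s)\exp\frac{s-h-9\eta}{2\tau_t},\qquad\chi_j=1-\Theta(g),
\]
and extend $\chi_j$ by zero to a smooth function on $M$. With $\tau=\tau_t$ and $\mathcal{L}=\partial_t+\tau\Delta-\nabla V_{\mu_t}\cdot\nabla$, concavity gives $\mathcal{L}\chi_j\geq-\Theta'(g)\mathcal{L}g$.

The right hand side vanishes unless $h\leq s\leq h+9\eta$. In that range $\partial_tg\leq0$, because $\tau_t$ does not increase. If also $s\geq h+\eta$, then for small $\tau$
\[
\mathcal{L}g\leq g\Big(\frac{|\nabla\bar V|^2}{4\tau}-\frac{\nabla V_{\mu_t}\cdot\nabla\bar V}{2\tau}+\frac{\Delta\bar V}2\Big)\leq g\Big(C-\frac{c_0^2}{8\tau}\Big)\leq0 .
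\]
On the remaining band $\Sigma=D_j\cap\{h\leq s\leq h+\eta\}$ we have $\mathcal{L}g\leq C\tau^{-1}e^{-4\eta/\tau}$. Apply (\ref{tube}) with $D=D_j'$, $B=\Sigma$, and a ball $B'$ on which $s\leq\eta$. By (\ref{frozen}),
\[
\mu_t(\Sigma)\leq C\tau^{-2}e^{2\eta/\tau}I_\tau(\mu_t)+Ce^{-(h-2\eta)/\tau}.
\]
Hence, if $\tau_0$ is small, the mass $q_j(t)=\int\chi_jd\mu_t$ satisfies
\begin{equation}\label{leak}
\dot q_j(t)\geq-e^{-\eta/\tau_0}\big(I_{\tau_t}(\mu_t)+e^{-\lambda'/\tau_t}\big).
\end{equation}

Now we use the first-crossing argument. Fix a small $\delta>0$. For $\mu_0$ close to $\bar\mu$ and small $\tau_0$, we have $F_{\tau_0}(\mu_0)\leq G(\bar\mu)+\delta$ and $q_j(0)\geq\bar\mu(D_j)-\delta/2$ for all $j$. Let $T$ be the first time when $q_j=\bar\mu(D_j)-\delta$ for some $j$.

For $t\leq T$ we have $\mu_t(D_j)\geq\bar\mu(D_j)-\delta$. Since $\bar\mu$ is concentrated at the bottoms of the wells, this implies that $\int\bar Vd(\mu_t-\bar\mu)\geq-C\delta$. By (\ref{diss}),
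\[
G(\bar\mu)+\delta\geq G(\mu_t)\geq G(\bar\mu)+\Psi(\mu_t,\bar\mu)-C\delta .
\]
If $\delta$ is small, this gives $|G(\mu_t)-G(\bar\mu)|\leq\varepsilon$, and it gives (\ref{frozen}) by (\ref{breg}). So (\ref{leak}) holds up to time $T$.

The time integral of $I_{\tau_t}(\mu_t)$ is at most $G(\bar\mu)+\delta-\min G$. If $T$ were finite with $\int_0^Te^{-\lambda'/\tau_r}dr\leq1$, we would get $q_j(T)\geq q_j(0)-Ce^{-\eta/\tau_0}$ for all $j$. For small $\tau_0$ this contradicts the definition of $T$. \qed
\\

\noindent{\it Proof of Theorem~\ref{t1}.} The upper bound is trivial for $\alpha=0$, so let $0<\lambda<\alpha$. By (\ref{diss}), $F_{\tau_t}(\mu_t)$ decreases to a finite limit, and $I_{\tau_t}(\mu_t)$ is integrable at infinity. If the limit exceeded $\Gamma(\lambda)$, Lemma~\ref{slope} would give $I_{\tau_t}(\mu_t)\geq e^{-\lambda/\tau_t}$ for all large $t$, and this function is not integrable. Since $G\leq F_\tau$, we obtain $\overline G\leq\Gamma(\lambda)$. It remains to let $\lambda\uparrow\alpha$.

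If $\alpha<\lambda'<\lambda$, then $\int_s^\infty e^{-\lambda'/\tau_r}dr\leq1$ for large $s$. Apply Lemma~\ref{trap} from such a time $s$ on, with $\bar\mu\in\cS_\lambda$ such that $G(\bar\mu)=\Gamma(\lambda)$. We get a solution with $G(\mu_t)\geq\Gamma(\lambda)-\varepsilon$ for all $t\geq s$. This proves the lower bound and the last statement. \qed

\section{The case of constant temperature}\label{const}

Let $C_\tau$ be the best constant in the mean-field logarithmic Sobolev inequality
\[
F_\tau(\mu)-\min F_\tau\leq C_\tau I_\tau(\mu),
\]
where $\mu$ runs over the smooth positive densities. By (\ref{diss}), $F_\tau(\mu_t)-\min F_\tau$ decays at least as fast as $e^{-t/C_\tau}$.

\begin{theorem}\label{t2}
Under Assumption A, $\lim_{\tau\downarrow0}\tau\ln C_\tau=\Lambda$.
\end{theorem}
\proof Let $\lambda>\Lambda$, so that $\Gamma(\lambda)=\min G$, and take $\varepsilon$ from Lemma~\ref{one}. If $G(\mu)\leq\min G+\varepsilon$, then (c) and Lemma~\ref{one} give
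\[
F_\tau(\mu)-\min F_\tau\leq\tau H(\mu|\nu_{V_\mu})\leq C\tau^{-3}e^{\lambda/\tau}I_\tau(\mu).
\]
Otherwise Lemma~\ref{slope} gives $F_\tau(\mu)-\min F_\tau\leq C(1+I_\tau(\mu))\leq2Ce^{\lambda/\tau}I_\tau(\mu)$. This proves the upper bound.

Let $0<\lambda'<\lambda_c$. By Lemma~\ref{trap}, there is a solution for which $F_\tau(\mu_t)-\min F_\tau$ is at most $C$ at $t=0$ and at least $c$ at $t=e^{\lambda'/\tau}$. Therefore $\liminf\tau\ln C_\tau\geq\lambda'$.

It remains to obtain the bound $m_*$. Fix $\delta>0$. By (a) and (c), for small $\tau$ there is a smooth $g\neq0$ with $\int g\,d\rho=0$ and $\int|\nabla g|^2d\rho\leq e^{-(m_*-\delta)/\tau}\int g^2d\rho$. The operator
\[
\mathcal{K}w=D^2R(\rho\varphi)\Big(\int w\varphi\,d\rho,\ \varphi-\rho\varphi\Big)
\]
acts on the centered functions in $L^2(\rho)$. It is symmetric and non-negative, and its norm is at most $C$. The solution of $w+\mathcal{K}w/\tau=g$ is smooth, and $\|w\|\geq\|g\|/(1+C/\tau)$. For $\mu=(1+sw)\rho$ and $s\to0$ we have
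\[
I_\tau(\mu)=s^2\tau^2\int|\nabla g|^2d\rho+o(s^2),\qquad
F_\tau(\mu)-F_\tau(\rho)\geq\frac{\tau s^2}2\|w\|^2+o(s^2),
\]
where the second relation follows from (c). Hence $C_\tau\geq c\tau e^{(m_*-\delta)/\tau}$. \qed

\section{A uniform result for the system of $N$ particles}\label{part}

Let $\pi$ be the probability measure on $M^N$ proportional to $e^{-U_N/\tau}$, where $U_N$ is given by (\ref{UN}). Let $C_{N,\tau}$ be the best constant in
\[
\Ent_\pi f^2\leq C_{N,\tau}\,\cE(f),\qquad\cE(f)=\int|\nabla f|^2d\pi .
\]

\begin{theorem}\label{t3}
Under Assumption A,
\[
\lim_{(N,\tau)\to(\infty,0)}\tau\ln C_{N,\tau}=\Lambda .
\]
\end{theorem}

Put $\beta=1/\tau\geq1$. The words ``for large $N$ and $\beta$'' will mean that each of the two exceeds a threshold. Let $x^{i,y}$ be the configuration $x$ with $x_i$ replaced by $y$. The set $\{x^{i,y}:y\in M\}$ is the $i$-fiber through $x$. Let $\pi_i(\cdot|x)$ be the conditional law on this fiber, and let $\Var_i$ and $\Ent_i$ be taken with respect to it. We write $\|f\|$ for the norm in $L^2(\pi)$ and put
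\[
\cD(f)=\sum_i\int\Var_if\,d\pi .
\]
Changing one coordinate changes $G(\mu_x)$ by at most $C_1/N$. Each particle sees a nearly frozen potential:
\begin{equation}\label{cond}
\pi_i(\cdot|x)=\nu_V\quad{\rm for~some}~V~{\rm with}~\|V-V_{\mu_x}\|_{C^1}\leq C/N .
\end{equation}

The constant $\lambda_c$ enters the upper bound through the following lemma.

\begin{lemma}\label{hardy}
Let $\lambda>\lambda_c$ and $\varepsilon>0$. There is $c>0$ such that, for large $N$ and $\beta$,
\begin{equation}\label{har}
\int_{\{G(\mu_x)\geq\min G+\varepsilon\}}f^2d\pi\leq\frac{e^{\lambda\beta}}N\cE(f)+e^{-cN\beta}\|f\|^2 .
\end{equation}
In particular, $\pi(G(\mu_x)\geq\min G+\varepsilon)\leq e^{-cN\beta}$.
\end{lemma}
\proof Use Lemma~\ref{freeze} with $\varepsilon/2$. Let $E_g=\{x:G(\mu_x)\geq g\}$ and $a(g)=\int_{E_g}f^2d\pi$. For $g\geq\min G+\varepsilon/2$, let $\Omega_{ij}$ be the union of those $i$-fibers that lie in $E_{g-C_1/N}$ and whose conditional law satisfies (\ref{star}) for the ball $B_j$. By Lemma~\ref{freeze} and (\ref{cond}), for large $N$,
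\[
cN\,1_{E_g}(x)\leq\sum_{i,j}1_{\Omega_{ij}}(x)1_{B_j}(x_i).
\]
Multiply by $f^2$, integrate, and apply (\ref{star}) on each fiber. For large $\beta$ we obtain
\[
a(g)\leq\frac{e^{\lambda\beta}}{2N}\cE(f)+e^{-\kappa\beta/2}a(g-C_1/N).
\]
Starting from $g=\min G+\varepsilon$, this can be iterated at least $\varepsilon N/(2C_1)$ times, which gives (\ref{har}). For the last claim take $f=1$. \qed
\\

We next show that, up to factors $e^{o(\beta)}$, the variance and the entropy are controlled by their one-particle counterparts. Let $\rho$ be as in (c), let $a_*=\rho\varphi$, and put
\[
b(a)=R(a)-R(a_*)-\langle\nabla R(a_*),a-a_*\rangle,\qquad W(x)=Nb(\mu_x\varphi).
\]
The function $b$ is convex, $0\leq b(a)\leq L|a-a_*|^2/2$, and $|\nabla b|^2\leq2Lb$. Since $\rho=\nu_{V_\rho}$,
\begin{equation}\label{prod}
\pi=Z^{-1}e^{-\beta W}\rho^{\otimes N},\qquad e^{-C\beta}\leq Z\leq1 .
\end{equation}
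The lower bound on $Z$ follows from Jensen's inequality, because $\int Wd\rho^{\otimes N}\leq C$. The argument in the next lemma is that of Chen, Ren and Wang \cite{CRW}; see also \cite{Wa}.

\begin{lemma}\label{defect}
$\Ent_\pi f^2\leq C\cE(f)+C\beta^2\cD(f)+C\beta\Var_\pi f$.
\end{lemma}
\proof Let $P=f^2\pi$ be a probability measure, with conditional laws $P_i$. By (\ref{prod}), $H(P|\pi)\leq H(P|\rho^{\otimes N})+\beta\int WdP$. Jensen's inequality, applied to the normalizing constant of $\pi_i$, gives
\[
\int H(P_i|\pi_i)dP\geq\int H(P_i|\rho)dP+\beta\int\Big(W(x)-\int W(x^{i,y})\rho(dy)\Big)P(dx).
\]
We sum over $i$. By the tensorization of entropy (\cite{BGL}, Ch.~5), the first terms on the right add up to at least $H(P|\rho^{\otimes N})$. With $a=\mu_x\varphi$, Taylor's formula and convexity give
\[
\sum_i\Big(W(x)-\int W(x^{i,y})\rho(dy)\Big)\geq N\langle\nabla b(a),a-a_*\rangle-C\geq W(x)-C .
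\]
Thus $\Ent_\pi f^2\leq\sum_i\int\Ent_if^2d\pi+C\beta\|f\|^2$ for all $f$. Now use (\ref{onel}) on each fiber, and then (b). \qed
\\

For the variance we distinguish two ranges of $N$. In the first one we use a Bochner-type identity, as in \cite{BCDP}.

\begin{lemma}\label{bochner}
There is $C_0$ such that $\Var_\pi f\leq2\cD(f)$ whenever $N\geq C_0\beta^2$.
\end{lemma}
\proof Let $Q_if(x)=\int(f(x)-f(x^{i,y}))\pi_i(dy|x)$ and $Q=\sum_iQ_i$. The $Q_i$ are orthogonal projections in $L^2(\pi)$, we have $\langle f,Qf\rangle=\cD(f)$, and the kernel of $Q$ consists of the constants. So it is enough to show that $\|Qf\|^2\geq\cD(f)/2$.

Put $\theta=\beta/N$, which is small if $C_0$ is large. Fix $i\neq j$ and all the coordinates except $y=x_i$ and $z=x_j$. Define
\[
a_0=\frac1N\sum_{l\neq i,j}\varphi(x_l),\qquad\nu_0=\nu_{\langle\nabla R(a_0),\varphi\rangle},
\]
\[
k(y,z)=D^2R(a_0)\big(\varphi(y)-\nu_0\varphi,\varphi(z)-\nu_0\varphi\big).
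\]
Expand $U_N$ at $a_0$ to the second order. The remainder in $\beta U_N$ is $O(\beta/N^2)=O(\theta^2)$. Collecting the terms that depend on one variable, we find that the conditional density of $(y,z)$ is
\[
p(y,z)=\nu(y)\nu(z)\big(1-\theta k(y,z)+O(\theta^2)\big),
\]
where $\nu=\nu_0(1+O(\theta))$ is a probability density. Here we used that $\int k(y,z)\nu(dy)=O(\theta)$. For the same reason both marginals of $p$ equal $\nu(1+O(\theta^2))$.

The conditional expectation of $Q_if\,Q_jf$ equals
\begin{equation}\label{four}
\int q\,\big(f(y,z)-f(y',z)\big)\big(f(y,z)-f(y,z')\big),\qquad q=p(y,z)p(y'|z)p(z'|y),
\end{equation}
where the integral is over the four variables. The function
\[
\tilde q=\nu(y)\nu(y')\nu(z)\nu(z')\big(1-\theta[k(y,z)+k(y',z)+k(y,z')+k(y',z')]\big)
\]
is non-negative, and it is invariant under $y\leftrightarrow y'$ and under $z\leftrightarrow z'$. So, with $\tilde q$ in place of $q$, the integral (\ref{four}) equals
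\[
\frac14\int\tilde q\,\big(f(y,z)-f(y',z)-f(y,z')+f(y',z')\big)^2\geq0 .
\]
On the other hand, $q-\tilde q=q\,(\theta k(y',z')+O(\theta^2))$.

Let $K_x=D^2R(\mu_x\varphi)$ and $\varphi_x=\varphi-\nu_{V_{\mu_x}}\varphi$. These do not depend on $(i,j)$, and $k(y',z')=K_x(\varphi_x(y'),\varphi_x(z'))+O(\theta)$. Put
\[
u_i(x)=\int(f(x)-f(x^{i,y}))\varphi_x(y)\pi_i(dy|x),\qquad g_i(x)=\int|f(x)-f(x^{i,y})|\pi_i(dy|x).
\]
We have shown that
\[
\langle Q_if,Q_jf\rangle\geq\int\big(\theta K_x(u_i,u_j)-C\theta^2g_ig_j\big)d\pi .
\]
Since $K_x\geq0$, we have $\sum_{i\neq j}K_x(u_i,u_j)\geq-\sum_iK_x(u_i,u_i)\geq-C\sum_ig_i^2$. Also, $\sum_i\|g_i\|^2\leq2\cD(f)$. Therefore $\|Qf\|^2\geq(1-C\theta-CN\theta^2)\cD(f)$, and $N\theta^2\leq1/C_0$. \qed
\\

In the second range, powers of $N$ are harmless. There we use paths encoded by the complementary configuration, as in \cite{JS}, and update the coordinates in a random balanced order, an idea found in \cite{MS}.

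\begin{lemma}\label{paths}
For each $\delta\in(0,1)$ and for large $N$ and $\beta$,
\[
\Var_\pi f\leq e^{3\delta\beta}\big(\cD(f)+\cE(f)\big).
\]
\end{lemma}
\proof By Lemma~\ref{bochner}, we may assume that $N\leq C_0\beta^2$. Let $\int fd\pi=0$ and $E=\{W>A\}$. By (\ref{prod}), $\pi(E)\leq e^{-\beta(A-C)}$. The entropy inequality gives
\[
\beta(A-C)\int_Ef^2d\pi\leq\Ent_\pi f^2+\|f\|^2\ln2 .
\]
In view of Lemma~\ref{defect}, we can fix $A$, independently of $N$ and $\beta$, so that $\pi(E)\leq1/4$ and $\int_Ef^2d\pi\leq\cE(f)+\beta\cD(f)+\|f\|^2/4$. Let
\[
S=\iint_{E^c\times E^c}(f(x)-f(y))^2\pi(dx)\pi(dy).
\]
Then $2\|f\|^2\leq S+2\int_E(f^2+\|f\|^2)d\pi$, and therefore
\begin{equation}\label{weak}
\|f\|^2\leq S+2\cE(f)+2\beta\cD(f).
\end{equation}

Let $t_1,\dots,t_N$ be independent and uniform on $[0,1]$. Given $x,y\in E^c$, let $z(t)$ and $z'(t)$ be obtained from $x$ and $y$, respectively, by exchanging $x_i$ and $y_i$ for all $i$ with $t_i\leq t$. Put
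\[
\xi(t)=\sum_i(1_{\{t_i\leq t\}}-t)w_i,\qquad w_i=\varphi(y_i)-\varphi(x_i).
\]
We claim that for every $\eta>0$ there is $c>0$ such that
\begin{equation}\label{ball}
\mathrm{P}\big(\sup_t|\xi(t)|<\eta\sqrt N\big)\geq c
\end{equation}
for large $N$ and all $x,y$.

Otherwise the probability tends to zero along a sequence with $N\to\infty$. The vectors $w_i$ lie in a fixed compact set, so we may assume that their empirical distributions converge. For each finite-dimensional orthogonal projection $\Pi$, the process $\Pi\xi/\sqrt N$ then converges in law to a Brownian bridge, by the limit theorem for weighted empirical processes (\cite{SW}, Ch.~3). The process $\xi(t)/(1-t)$ is a martingale. Doob's inequality on $[0,1/2]$ and time reversal give
\[
\mathrm{E}\sup_t|(1-\Pi)\xi(t)|^2\leq CN\max_i|(1-\Pi)w_i|^2,
\]
and the maximum can be made uniformly small by the choice of $\Pi$. Hence $\xi/\sqrt N$ converges in law to a centered Gaussian element of $C([0,1],\cH)$. Its law charges every ball around zero, a contradiction. This proves (\ref{ball}).

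We have $\mu_{z(t)}\varphi=a_t+\xi(t)/N$ with $a_t=(1-t)\mu_x\varphi+t\mu_y\varphi$. By convexity, $Nb(a_t)\leq(1-t)W(x)+tW(y)\leq A$, so $|\nabla b(a_t)|\leq\sqrt{2LA/N}$. Choose $\eta$ with $\eta\sqrt{2LA}+L\eta^2/2\leq\delta/2$. On the event in (\ref{ball}),
\[
W(z(t))\leq(1-t)W(x)+tW(y)+\delta/2,\qquad W(z'(t))\leq tW(x)+(1-t)W(y)+\delta/2 .
\]
So both configurations lie in $E'=\{W\leq A+1\}$, and by (\ref{prod}) the densities satisfy $\pi(x)\pi(y)\leq e^{\delta\beta}\pi(z(t))\pi(z'(t))$.

On this event we bound $(f(x)-f(y))^2$ by $N$ times the sum of the squared jumps of $f(z(t))$. At time $t_i$ the path jumps from $z=z(t_i-)$ to $z^{i,z'_i}$, where $z'=z'(t_i-)$. For fixed $t_1,\dots,t_N$, the map $(x,y)\mapsto(z,z')$ preserves the volume. Consequently,
\[
S\leq\frac{Ne^{\delta\beta}}c\sum_i\iint_{E'\times E'}\big(f(z)-f(z^{i,z_i'})\big)^2\pi(dz)\pi(dz').
\]
Since $|\nabla b|^2\leq2Lb$, the oscillation of $W$ on a fiber that meets $E'$ is at most $C/\sqrt N$. On such a fiber the density of $\pi_i$ with respect to $\rho$ lies between $e^{-C\beta/\sqrt N}$ and $e^{C\beta/\sqrt N}$. We may thus replace the law of $z_i'$ first by $\rho$ and then by $\pi_i(\cdot|z)$, which gives
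\[
S\leq2c^{-1}Ne^{\delta\beta+2C\beta/\sqrt N}\cD(f).
\]
Since $N$ is large and $N\leq C_0\beta^2$, the lemma follows from (\ref{weak}). \qed
\\

\noindent{\it Proof of Theorem~\ref{t3}.} Let $\lambda>\Lambda$, take $\varepsilon$ from Lemma~\ref{one}, and let $\int fd\pi=0$. On a fiber that meets $\{G(\mu_x)<\min G+\varepsilon\}$ we use (\ref{onep}), which applies by (\ref{cond}). On the other fibers we bound the variance by the second moment. By Lemma~\ref{hardy},
\[
\cD(f)\leq2e^{\lambda\beta}\cE(f)+Ne^{-cN\beta}\|f\|^2 .
\]
Insert this in Lemma~\ref{paths}. For large $N$ and $\beta$ the last term can be absorbed, and we find that $\Var_\pi f$ and $\cD(f)$ are at most $Ce^{(\lambda+3\delta)\beta}\cE(f)$. Lemma~\ref{defect} now gives $\limsup\tau\ln C_{N,\tau}\leq\Lambda$.

We turn to the lower bound and fix $\delta>0$. The law of $x_1$ is the average of the measures $\pi_1(\cdot|x)$, whose densities lie between $e^{-C\beta}$ and $e^{C\beta}$. By (\ref{near}), (\ref{cond}) and the last claim of Lemma~\ref{hardy}, its density with respect to $\nu_{V_*}$ lies between $e^{-\delta\beta}$ and $e^{\delta\beta}$ for large $N$ and $\beta$. The logarithmic Sobolev inequality implies the Poincar\'e inequality with the same constant. Testing the latter on functions of $x_1$ and using (a), we get $\liminf\tau\ln C_{N,\tau}\geq m_*$.

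Finally, let $0<h<h'<\lambda<\lambda_c$. Take $\bar\mu\in\cS_\lambda$ with $G(\bar\mu)>\min G$, and let $D_j$ be its wells of height $h'$. Let $\chi_j$ be smooth functions with values in $[0,1]$, supported in $D_j$ and equal to one on $D_j\cap\{\bar V\leq v_j+h\}$. Choose configurations $\bar x\in(\supp\bar\mu)^N$ with $\mu_{\bar x}\to\bar\mu$, and let $D_{j(i)}$ be the well that contains $\bar x_i$. Put
\[
f(x)=\prod_i\chi_{j(i)}(x_i),\qquad\Omega=\prod_iD_{j(i)} .
\]
On $\Omega$ we have $\bar V(x_i)\geq\bar V(\bar x_i)$. Hence, uniformly on $\Omega$ as $N\to\infty$,
\begin{equation}\label{onO}
G(\mu_x)\geq G(\bar\mu)+\Psi(\mu_x,\bar\mu)-o(1).
\end{equation}
By Lemma~\ref{hardy}, $\pi(\Omega)\leq e^{-cN\beta}$. Since $f$ vanishes outside $\Omega$, Jensen's inequality gives $\Ent_\pi f^2\geq cN\beta\|f\|^2$.Fix a small $\varepsilon>0$ and let $\Omega'=\Omega\cap\{\Psi(\mu_x,\bar\mu)>\varepsilon\}$. On a product of balls of a small fixed radius around the points $\bar x_i$ we have $f=1$ and $G(\mu_x)\leq G(\bar\mu)+\varepsilon/2$. This product has volume at least $c^N$. Comparing with (\ref{onO}), we get $\pi(\Omega')\leq e^{-N\beta\varepsilon/4}\|f\|^2$ for large $N$ and $\beta$.

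On an $i$-fiber that meets $\Omega\setminus\Omega'$, the conditional potential is within $C\sqrt\varepsilon+C/N$ of $\bar V$, by (\ref{breg}) and (\ref{cond}). Since $\nabla\chi_j$ vanishes where $\bar V<v_j+h$, on such a fiber
\[
\int|\nabla_if|^2d\pi_i\leq e^{-(h-\delta)\beta}\int f^2d\pi_i,
\]
provided that $\varepsilon$ was chosen small enough. On the other fibers $|\nabla_if|^2\leq C1_{\Omega'}$. Therefore $\cE(f)\leq2Ne^{-(h-\delta)\beta}\|f\|^2$ for large $N$ and $\beta$. It follows that $\liminf\tau\ln C_{N,\tau}\geq h-\delta$, and it remains to let $h\uparrow\lambda_c$ and $\delta\downarrow0$. \qed

\begin{corollary}
We have $m(U_N)\to\Lambda$ as $N\to\infty$. If $\tau_t\downarrow0$ has index $\alpha>\Lambda$, then for every sufficiently large $N$ the annealed particle system $X_t$ satisfies $U_N(X_t)\to\min U_N$ in probability.
\end{corollary}
\proof For fixed $N$, fact (a) and inequality (\ref{onel}), applied on $M^N$, show that $\tau\ln C_{N,\tau}\to m(U_N)$. So the first claim follows from Theorem~\ref{t3}. For the second one, apply Theorem~\ref{t1} on $M^N$ to the linear energy $\int U_Nd\mu$, whose critical index is at most $m(U_N)$. \qed

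\section{Examples of self-consistent barriers}\label{examples}

A point of positive depth is a local minimum. So, for $\lambda>0$, each $\mu\in\cS_\lambda$ is supported on the local minima of $V_\mu$. This makes the exponents easy to compute in the following cases.
\\

\noindent{\bf Barriers that trap nothing.} Let $M=(\mathbb{R}/2\pi\mathbb{Z})^d$ and
\[
G(\mu)=\frac12\iint k(x-y)\mu(dx)\mu(dy),
\]
where $k$ is smooth and has non-negative Fourier coefficients. If $\mu$ is supported on the local minima of $V_\mu=k*\mu$, then
\[
0\leq\int\Delta V_\mu\,d\mu=-\sum_n|n|^2\hat k(n)|\hat\mu(n)|^2 .
\]
Hence $V_\mu$ is constant and $\mu$ is a minimizer. Thus $\lambda_c=m_*=0$. Every schedule of positive index succeeds, and $C_{N,\tau}=e^{o(1/\tau)}$ as $(N,\tau)\to(\infty,0)$. On the other hand, $\lambda_u\geq m(k)$, and $m(k)=2$ for $k(x)=\cos2x$.
\\

\noindent{\bf A limit pinned by the barrier.} Let $M$ be the circle, $u=\cos x$, and
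\[
G(\mu)=-\int u^2d\mu+q^2,\qquad q=\int u\,d\mu .
\]
Then $V_\mu=-u^2+2qu$. Its local minima lie in $\{0,\pi\}$, and for $0<|q|<1$ the higher one has depth $(1-|q|)^2$. So $\cS_\lambda$ consists of the measures on $\{0,\pi\}$ with $q=0$ or $(1-|q|)^2\geq\lambda$. We get $\lambda_c=1$, and Theorem~\ref{t1} gives
\[
\overline G-\min G=(1-\sqrt\alpha)^2,\qquad0<\alpha\leq1 .
\]
The worst limit is determined by the equation $(1-|q|)^2=\alpha$, which plays the role of the equation $M_{12}(c)=\lambda$ in \cite{FK}. It varies continuously with $\alpha$, whereas for a linear $G$ the function $\Gamma$ is piecewise constant on $(0,\infty)$.
\\

\noindent{\bf A trap that is invisible at the minimizer.} With the same $u$, let $w=(1-u)(2+u)$ and
\[
G(\mu)=-\int u\,d\mu+\Big(\int w\,d\mu\Big)^2 .
\]
Then $V_\mu=-u+sw$, where $s=2\int w\,d\mu$ ranges over $[0,9/2]$. The point $0$ is always the global minimum. The only other possible local minimum is $\pi$. It is present for $s>1$ and has depth $(s-1)^2/(4s)$.

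The minimizer of $G$ is $\delta_0$, for which $s=0$. Among the measures on $\{0,\pi\}$, the largest value $s=4$ is attained at $\delta_\pi$. Therefore
\[
m_*=0,\qquad\lambda_c=\Lambda=\frac9{16},\qquad\lambda_u=\frac{49}{72}.
\]
The landscape of the minimizer has no barrier, yet the relaxation time is exponentially large, and its exponent is strictly smaller than the uniform one.

\end{document}
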